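\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\sH}{\mathsf H}
\newcommand{\sA}{\mathsf A}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

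\title[Simple materials with surface tension]{Linearization and stability in finite elasticity\\ with surface tension for simple materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We justify the linearization of finite elasticity with surface tension without any second gradient term, around smooth equilibria with arbitrarily large strain. For isotropic, strongly polyconvex energies that control the inverse deformation in $W^{1,d-1}$, the rescaled energies $\Gamma$-converge to the second variation. A positive second variation implies strong local minimality, even if quasiconvexity at the boundary fails. Thus surface tension is a barrier to creasing in the whole range of linear stability, and this includes incompressible Mooney--Rivlin solids. The exponent $d-1$ is sharp for $d\ge3$. Below it, and for compressible neo-Hookean solids, needle-shaped creases with no area make both conclusions false.
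\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In gels and soft elastomers, surface tension is strong enough to compete with bulk elasticity. It makes thin cylinders bead \cite{MPFPP} and delays the folding of compressed surfaces \cite{CCSH}. The continuum description of these effects goes back to Gurtin and Murdoch \cite{GuM}. Predictions are commonly drawn from it by linearizing around an equilibrium. This equilibrium is in general stressed, since surface tension acts also when there are no loads.

The variational derivation of linear elasticity around a stress-free state is due to Dal Maso, Negri and Percivale \cite{DNP}, and rests on the rigidity estimate of \cite{FJM}. Kru\v z\'ik and Mainini \cite{KM} included surface terms that penalize changes of area. Casado D\'iaz, Francfort, Lopez-Pamies and Mora \cite{CFLM} treated a spherical cavity whose surface tension is balanced by a pressurized liquid. Both papers linearize at an unstressed solid, and both add a second gradient to the energy in order to control the deformation gradient on the boundary. In \cite{CFLM} this term vanishes in the limit, and the authors point out that they could not dispense with it. The recent existence and incremental theory of \cite{SHK} also uses a second gradient.

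Around a strongly stressed state of a simple material there is a further obstruction. Without surface tension, a strong local minimizer must be quasiconvex at the boundary in the sense of Ball and Marsden \cite{BM}. This condition is assumed in the sufficiency theorem of Grabovsky and Mengesha \cite{GrM} and in its later versions \cite{CC,CK}. The linearized problem does not detect it. Indeed, computations and experiments show that compressed rubber forms creases \cite{HM} well before the linear instability found by Biot \cite{Bi}. Experiments, scaling arguments and simulations indicate that surface tension creates a barrier to creasing \cite{CCSH,LOJHS}. We know of no proof of such a barrier against general competitors. The second order minimality criteria of \cite{CJP,Bo} concern a different problem, in which the reference shape varies.

In this paper we remove the second gradient and allow arbitrary prestress. Theorem \ref{garding} is a nonlinear G\aa rding inequality which does not require quasiconvexity at the boundary. It yields $\Gamma$-convergence to the linearized energy (Theorem \ref{gamma}). It also shows that linearly stable equilibria are strong local minimizers and, when the free surface does not meet the clamped one, that the nearby minimizers under small additional loads are unique classical solutions (Theorem \ref{stable}). Theorem \ref{needle} shows that our growth condition is sharp. These results are stated in Section \ref{results} and proved in Sections \ref{S3}--\ref{S5}.

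\subsection*{Modeling of surface tension}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with smooth boundary and outer normal $\n$. We consider the energy
\begin{equation}\label{G}
\G(y):=\int_\Omega \big(W(x,\nabla y)-f_0\cdot y\big)\,dx+\gamma\,\cS(y)+\Psi(\Vol(y)),
\qquad \Vol(y):=\int_\Omega\det\nabla y\,dx .
\end{equation}
Here $\gamma>0$ and $f_0$ is a smooth body force. The function $\Psi\in C^\infty(\R)$, which may be zero, accounts for a pressure or for an enclosed fluid. For Lipschitz $y$, the area of the deformed boundary is $\cS(y)=\int_{\partial\Omega}|\cof\nabla y\,\n|\,dS$. In particular both faces of a self-contacting fold are counted. We extend $\cS$ to Sobolev maps by duality, following Henao and Mora-Corral \cite{HMC} (see also \cite{Si2}):
\begin{equation}\label{S}
\cS(y):=\sup_{\phi}\int_\Omega\big(\cof\nabla y:\nabla_x\phi(x,y)+\det\nabla y\,\dv_z\phi(x,y)\big)\,dx .
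\end{equation}
The supremum is over $\phi=\phi(x,z)\in C^1_c(\overline\Omega\times\R^d;\R^d)$ with $|\phi|\le1$. The two definitions agree on Lipschitz maps by the divergence theorem.

\subsection*{The linearized energy}
Let $y_0\in C^\infty(\overline\Omega;\R^d)$ be injective, with $F_0:=\nabla y_0$ and $\det F_0>0$ on $\overline\Omega$. Let $\nu$ be the outer normal to $S:=y_0(\partial\Omega)$, and let $\sA:=\nabla_S\nu$ and $\sH:=\tr\sA$. In integrals over $S$ or $y_0(\Omega)$ we identify a displacement $v$ with $v\circ y_0^{-1}$. On $S$ we write $v=v_\tau+v_\nu\nu$ with $v_\tau$ tangent. For smooth $v$, the second derivative of $t\mapsto\G(y_0+tv)$ at $t=0$ is
\begin{equation}\label{Q}
\begin{aligned}
Q(v):={}&\int_\Omega D^2_FW(x,F_0)[\nabla v,\nabla v]
+\Psi'\int_{y_0(\Omega)}\big((\dv v)^2-\tr[(\nabla v)^2]\big)+\Psi''\Big(\int_Sv_\nu\Big)^2\\
&+\gamma\int_S\Big(|\nabla_Sv_\nu|^2+(\sH^2-|\sA|^2)v_\nu^2+\sH\,(\sA v_\tau\cdot v_\tau-2v_\tau\cdot\nabla_Sv_\nu)\Big),
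\end{aligned}
\end{equation}
where $\Psi'$ and $\Psi''$ are evaluated at $\Vol(y_0)$. This is the quadratic form used in linear stability analysis.

The difficulty in comparing $\G$ with $Q$ is that $\cS$ sees only the shape of the deformed body. It gives no control on the sliding of material along the surface. For $d\ge3$ it does not even notice a piece of the boundary collapsing onto a curve. We therefore work with the inverse deformation. The main step is a Lipschitz truncation of the inverse on the deformed body, which is merely a set of finite perimeter. This is possible because a ray pointing into the body can leave it only where the surface is strongly tilted.

Several of the tools are known. Truncation by maximal functions comes from \cite{AF,Am}, the calculus of forms on graphs from \cite{GMS}, and the $BV$ regularity of inverses from \cite{HMC2}. We measure tilt by a calibration as in \cite{FH}. G\aa rding inequalities are used to prove local minimality in \cite{CK}, and minimizers are compared with solutions given by the implicit function theorem in \cite{Z}.

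\section{Main results}\label{results}

Let the free surface $\Sigma$ be a relatively open subset of $\partial\Omega$ with Lipschitz (possibly empty) relative boundary, and let $\Gamma:=\partial\Omega\setminus\Sigma$. With $p:=\max\{2,d-1\}$, the admissible deformations are
\[
\begin{aligned}
\cY:=\{y\in W^{1,p}\cap L^\infty(\Omega;\R^d):\ &\cof\nabla y\in L^{d/(d-1)},\ \det\nabla y>0\text{ a.e.},\\
&y\text{ is injective a.e.},\ y=y_0\text{ on }\Gamma\}.
\end{aligned}
\]
The integrability is that of M\"uller, Tang and Yan \cite{MTY}, and it excludes cavitation. All minors of $\nabla y$ are integrable for $y\in\cY$.

Let $M(F)$ be the vector of all minors of $F$ of order $0,\dots,d$, the minor of order $0$ being $1$. A function of $F$ is \emph{polyaffine} if it is linear in $M(F)$. The density $W:\overline\Omega\times\R^{d\times d}\to(-\infty,+\infty]$ is a Borel function. It equals $+\infty$ if $\det F\le0$, and it is smooth near $\{(x,F_0(x)):x\in\overline\Omega\}$. Throughout, $c$ and $C$ denote positive constants. For $\det F>0$ we assume the growth conditions
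\begin{gather}
W(x,F)/|M(F)|\to+\infty\quad\text{as }|F|+|F^{-1}|\to+\infty,\text{ uniformly in }x,\label{W1}\\
W(x,F)\ge c\,|F^{-1}|^{d-1}\det F-C.\label{W2}
\end{gather}
Condition \eqref{W2} bounds the gradient of the inverse deformation in $L^{d-1}$. A condition of this type, with an exponent larger than $d$, appears in \cite{B}. For $d=2$, \eqref{W2} follows from \eqref{W1}. For $d=3$ it reads $W\ge c|\cof F|^2/\det F-C$.

Next, we assume strong polyconvexity at $F_0$. That is, there is a smooth function $P(x,F)$, polyaffine in $F$, such that
\begin{equation}\label{W3}
W(x,F)-P(x,F)\ge c\,|F-F_0(x)|^2,\qquad W(x,F_0(x))=P(x,F_0(x)).
\end{equation}
Finally, for $x\in\overline\Sigma$ let $R:=I-2\nu\otimes\nu$, with $\nu$ evaluated at $y_0(x)$. We assume that
\begin{equation}\label{W4}
\text{the part of degree $\ge2$ of $G\mapsto P(x,(I+G)F_0(x))$ is invariant under $G\mapsto RGR$.}
\end{equation}
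This is automatic for $d=2$, where that part is a multiple of $\det G$. In every dimension it holds at equilibria of isotropic polyconvex materials, see Corollary \ref{iso}. None of the assumptions requires the strain, the stress or $\gamma$ to be small.

For $\bar y$ close to $y_0$ in $C^2$, let $\sH_{\bar y}$ be the mean curvature of $\bar y(\partial\Omega)$. The first variation
\[
D\G(\bar y)[v]=\int_\Omega\big(D_FW(x,\nabla\bar y):\nabla v-f_0\cdot v\big)
+\int_{\partial\Omega}\big(\gamma\sH_{\bar y}+\Psi'(\Vol(\bar y))\big)\,v\cdot\cof\nabla\bar y\,\n
\]
is a bounded linear functional on $H^1(\Omega;\R^d)$. We set
\[
\cR(\bar y,y):=\G(y)-\G(\bar y)-D\G(\bar y)[y-\bar y].
\]

\begin{theorem}\label{garding}
Assume \eqref{W1}--\eqref{W4}. There exist $\delta_0,c,C>0$ such that
\[
\cR(\bar y,y)\ge c\,\|y-\bar y\|^2_{H^1}-C\,\|y-\bar y\|^2_{L^2}
\]
for all $\bar y,y\in\cY$ with $\|\bar y-y_0\|_{C^5}\le\delta_0$ and $\|y-\bar y\|_{L^\infty}\le\delta_0$.
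\end{theorem}

We call $y_0$ an \emph{equilibrium} if $D\G(y_0)[v]=0$ whenever $v=0$ on $\Gamma$. Let $\cL$ be a bounded linear functional on $H^1(\Omega;\R^d)$, so that $\eps\cL$ is a small additional load. A stressed equilibrium may be only metastable, so we work in an $L^\infty$ neighborhood of fixed radius $\delta\in(0,\delta_0/2]$. For $v\in L^2(\Omega;\R^d)$ we define
\[
\G_\eps(v):=\frac{\G(y_0+\eps v)-\G(y_0)}{\eps^2}-\cL(v)\qquad\text{if }y_0+\eps v\in\cY\text{ and }\|\eps v\|_{L^\infty}\le\delta,
\]
and $\G_\eps(v):=+\infty$ otherwise. All terms of \eqref{Q} except $\gamma\int_S|\nabla_Sv_\nu|^2$ are bounded quadratic forms on $H^1(\Omega;\R^d)$. For the last one this follows from the duality of $H^{1/2}(S)$ and $H^{-1/2}(S)$. Hence $Q$ is continuous on the Hilbert space
\[
V:=\{v\in H^1(\Omega;\R^d):\ v=0\text{ on }\Gamma,\ v_\nu\in H^1(S)\}.
\]
We let $\G_*:=\frac12Q-\cL$ on $V$, and $\G_*:=+\infty$ elsewhere.

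\begin{theorem}\label{gamma}
Assume \eqref{W1}--\eqref{W4} and let $y_0$ be an equilibrium. Then $\G_\eps$ $\Gamma$-converges to $\G_*$ in $L^2(\Omega;\R^d)$ as $\eps\to0$. If $\G_\eps(v_\eps)\le C$ and $\|v_\eps\|_{L^2}\le C$, then $(v_\eps)$ is bounded in $H^1$.
\end{theorem}

\begin{theorem}\label{stable}
Assume \eqref{W1}--\eqref{W4}, and let $y_0$ be an equilibrium with $Q(v)>0$ for every $v\in V\setminus\{0\}$. Then $\G_*$ has a unique minimizer $v_*$, and the following holds if $\delta$ is small enough.
\begin{itemize}
\item[(i)] The equilibrium is a strict strong local minimizer:
\begin{equation}\label{slm}
\G(y)\ge\G(y_0)+c\,\|y-y_0\|_{H^1}^2\qquad\text{for all }y\in\cY\text{ with }\|y-y_0\|_{L^\infty}\le\delta .
\end{equation}
\item[(ii)] We have $\inf\G_\eps\to\G_*(v_*)$. If $\G_\eps(v_\eps)-\inf\G_\eps\to0$, then $v_\eps\to v_*$ strongly in $H^1$.
\item[(iii)] Let $\Sigma$ be a union of components of $\partial\Omega$, and let $\cL(v)=\int_\Omega f\cdot v$ with $f\in C^\infty(\overline\Omega;\R^d)$. For every $k\ge5$ there is $\eps_k>0$ such that $\G_\eps$ has a unique minimizer $v_\eps$ for $\eps<\eps_k$. The deformation $y_0+\eps v_\eps$ is a classical solution of the Euler--Lagrange equations of $\G-\eps\cL$, and $\|v_\eps-v_*\|_{C^k(\overline\Omega)}\le C_k\eps$.
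\end{itemize}
\end{theorem}

In the pure traction problem $Q$ vanishes on translations, and symmetries have to be factored out. The proof of (i) applies unchanged: if $Z\subset L^2$ is a closed subspace and $Q>0$ on $(V\cap Z)\setminus\{0\}$, then \eqref{slm} holds for $y-y_0\in Z$.

\begin{corollary}\label{iso}
{\rm(a)} Let $W(x,F)=a|F|^2+w(x,M(F))$ for $\det F>0$, with $a>0$, be frame indifferent and isotropic. Suppose that $w(x,\cdot)$ is convex on the half-space where the determinant variable is positive, and that $w$ is smooth near $\overline\Omega\times\{M(F):\det F>0\}$. Then \eqref{W3} and \eqref{W4} hold at every equilibrium $y_0$. Hence the three theorems above apply under \eqref{W1} and \eqref{W2}.

{\rm(b)} Let $W(x,F)=a|F|^2+b|\cof F|^2-\pi(x)(\det F-1)$ with a smooth pressure $\pi$ and $a>0$. Assume either $d=3$ and $b>0$ (Mooney--Rivlin), or $d=2$ and $b=0$ (neo-Hookean). Let $y_0$ be an equilibrium with $\det F_0=1$, and suppose that $Q(v)>0$ for all $v\in V\setminus\{0\}$ with $\cof F_0:\nabla v=0$. Then, for some $c,\delta>0$, \eqref{slm} holds among deformations with $\det\nabla y=1$.
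\end{corollary}

For the liquid inclusion of \cite{CFLM} we obtain a statement on global minimizers with no regularization. Unlike \cite{CFLM}, we clamp the whole outer boundary and require more than quadratic growth.

\begin{corollary}\label{drop}
Let $d=3$, $\Omega=\Omega_0\setminus\overline{B_a}$ with $\overline{B_a}\subset\Omega_0$, $\Gamma=\partial\Omega_0$, $y_0=\id$ and $f_0=0$. Let
\[
\Psi(|\Omega_0|-t)=\frac K2|B_a|\Big(\frac t{|B_a|}-1\Big)^2-\frac{2\gamma}a\,t,\qquad K\ge\frac{2\gamma}a .
\]
Let $W=W(F)$ satisfy \eqref{W1}, \eqref{W2}, $W(I)=0$, $W\ge c\dist^2(\cdot,SO(3))$, and $W(F)\ge c|F|^r-C$ for some $r>3$. Then the conclusions of Theorem \ref{stable} hold, and {\rm(ii)} and {\rm(iii)} remain true without the constraint $\|\eps v\|_{L^\infty}\le\delta$.
\end{corollary}

The last result shows that the exponent in \eqref{W2} cannot be lowered. For $\Lambda,\kappa\ge0$ and $q\ge1$ let
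\begin{equation}\label{Wk}
W_\kappa(F):=\tfrac12|F|^2-\log\det F+\tfrac\Lambda2(\det F-1)^2+\kappa\big(|F|^{2d}+|F^{-1}|^q\det F\big).
\end{equation}
These densities have the form required in Corollary \ref{iso}(a). For $\kappa>0$ they satisfy \eqref{W1}, and \eqref{W2} with $q$ in place of $d-1$. The density $W_0$ is the usual compressible neo-Hookean one.

\begin{theorem}\label{needle}
Let $d\ge3$, $1\le q<d-1$, $\Lambda\ge0$, $f_0=0$ and $\Psi=0$. There exist $\Omega$, $\Sigma$ and $\kappa_0>0$ such that, for $W=W_\kappa$ with $0\le\kappa\le\kappa_0$, there is an affine equilibrium $y_0$ with the following properties.
\begin{itemize}
\item[(i)] $Q>0$ on $V\setminus\{0\}$ for every large $\gamma$.
\item[(ii)] There are equi-Lipschitz maps $y_\ell\in\cY$, $0<\ell\le1$, with $\|y_\ell-y_0\|_{L^\infty}\le C\ell$ and $\G(y_\ell)=\G(y_0)-c\,\ell^d$ for every $\gamma$.
\item[(iii)] For $\cL=0$ and every $\delta>0$, the $\Gamma$-limit of $\G_\eps$ at $v=0$ is $-\infty$.
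\end{itemize}
\end{theorem}

The maps $y_\ell$ pull a disc of the free surface into a segment. For these materials surface tension, however large, is not a barrier. For $q=d-1$, on the other hand, the same construction gives equilibria that violate quasiconvexity at the boundary and to which Theorem \ref{stable} applies, see Remark \ref{barrier}. The incompressible neo-Hookean solid in three dimensions is covered by neither result.

\section{The G\aa rding inequality: proof of Theorem \ref{garding}}\label{S3}

In this section $\bar y,y\in\cY$ satisfy $\|\bar y-y_0\|_{C^5}\le\delta_0$, $\|y-\bar y\|_{L^\infty}\le\delta\le\delta_0$ and $\G(y)<+\infty$. The number $\delta_0$ is small. Constants do not depend on $\bar y$, $y$ or $\delta$.

We take $D:=\bar y(\Omega)$ as the reference configuration. Thus we write $y$ for $y\circ\bar y^{-1}$, and we set $u:=y-\id$. This changes neither $\cS$ nor $\Vol$. The density becomes
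\[
\bar W(x,F):=W(\bar y^{-1}(x),F\bar F)/\det\bar F,\qquad \bar F:=\nabla\bar y(\bar y^{-1}(x)),
\]
and $\bar P$ is defined from $P$ in the same way. Let $B:=\bar W-\bar P$ and
\[
\Phi(x,F):=B(x,F)-B(x,I)-D_FB(x,I):(F-I),\qquad \cD:=\int_D\Phi(x,\nabla y)\,dx .
\]
Let $\rho$ be a function, bounded in $C^5(\R^d)$, which equals the signed distance from $\partial D$ (negative inside) in a two-sided collar of fixed width. We take $\delta_0$ much smaller than this width. We denote by $M_{\ge2}$ the vector of minors of order at least two.

\begin{lemma}\label{Phi}
There is a nonincreasing function $\omega$, with $\omega(\lambda)\to0$ as $\lambda\to+\infty$, such that for $\det F>0$
\begin{align}
|F-I|^2+|M_{\ge2}(F-I)|&\le C\,\Phi(x,F),\label{P1}\\
|F^{-1}-I|^{d-1}\det F&\le C\,\Phi(x,F)&&\text{if }|F^{-1}-I|\ge1,\label{P2}\\
|M(F)|&\le\omega(\lambda)\,\Phi(x,F)&&\text{if }|F^{-1}-I|\ge\lambda\ge1.\label{P3}
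\end{align}
\end{lemma}

\begin{proof}
By \eqref{W3}, $W-P$ vanishes to first order at $F_0(x)$ and has a positive definite Hessian there. For small $\delta_0$, the function $B(x,\cdot)$ is therefore uniformly convex on a ball of fixed radius around $I$. Outside this ball $B\ge c|F-I|^2$ and $|\Phi-B|\le C\delta_0|F-I|$, so that $\Phi\ge B/2$. Hence $\Phi\ge c|F-I|^2$ everywhere. This proves the three bounds when $|F|+|F^{-1}|$ is bounded. When it is large, \eqref{W1} and $|\bar P|\le C|M(F)|$ give $\Phi\ge\bar W/4$, and the bounds follow from \eqref{W1} and \eqref{W2}.
\end{proof}

We use differential forms on $\R^d_x\times\R^d_z$, where we also write $u=z-x$ and $du=dz-dx$. For a $d$-form $\Theta$ we denote by $[\Theta]$ the integral over $D$ of its pointwise pull-back by $x\mapsto(x,y(x))$.

\begin{lemma}\label{stokes}
Let $O\subset\R^d$ be open, and let $y\in W_{\rm loc}^{1,d-1}\cap L^\infty_{\rm loc}(O;\R^d)$ with $\cof\nabla y\in L_{\rm loc}^{d/(d-1)}$. Let $\alpha$ be a $C^1$ form of degree $d-1$ that vanishes for $x$ outside a compact subset of $O$. Then the pull-back of $d\alpha$ has zero integral over $O$. Moreover, for our map $y$ on $D$ and every $C^2$ form $\beta$ of degree $d-2$,
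\begin{equation}\label{drho}
[\,d(d\rho(x)\wedge\beta)\,]=0 .
\end{equation}
\end{lemma}

\begin{proof}
If a monomial of $\alpha$ has at most $d-2$ factors $dz_i$, its differential involves only minors of order at most $d-1$, and the claim follows by mollifying $y$. For the other monomials we use \cite[Theorem 3.2]{MTY}. It states that $\dv((\cof\nabla y)^T\phi(y))=(\dv\phi)(y)\det\nabla y$ in distributions for every $\phi\in C^1\cap W^{1,\infty}(\R^d;\R^d)$. This is the claim for coefficients $\phi_1(x)\phi_2(z)$, and sums of such products are dense in $C^1$.

The identity $[d\alpha]=0$ extends to $\alpha=\rho(x)\alpha'$ with $\alpha'\in C^1$. Indeed, cut off $\rho$ within distance $s$ of $\partial D$. The resulting functions have bounded gradients, so dominated convergence applies as $s\to0$. Since $d(d\rho\wedge\beta)=-d(\rho\,d\beta)$, we get \eqref{drho}.
\end{proof}

As $\cS(y)<+\infty$, the integral in \eqref{S} equals $\int\phi\cdot d\m$ for a vector measure $\m=\nu_y|\m|$ on $\overline D\times\R^d$, with $|\nu_y|=1$ and total mass $\cS(y)$. By Lemma \ref{stokes}, $\m$ is supported in $\{x\in\partial D,\ |z-x|\le\delta\}$. There $|\nabla\rho(z)|=1$, so the \emph{excess} satisfies
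\begin{equation}\label{exc}
\cE:=\cS(y)-\int_D\Delta\rho(y)\det\nabla y\,dx
=\int(1-\nabla\rho(z)\cdot\nu_y)\,d|\m|=\frac12\int|\nu_y-\nabla\rho(z)|^2\,d|\m| .
\end{equation}

We call a quantity \emph{negligible} if, for every $\eta>0$, there are $\delta_\eta,C_\eta>0$ such that its absolute value is at most $\eta(\cD+\cE)+C_\eta\|u\|_{L^2}^2$ whenever $\delta\le\delta_\eta$. By \eqref{P1} and Young's inequality,
\[
\ell(u):=\int_D|u|\,\big(|u|+|\nabla u|+\Phi(x,\nabla y)\big)\,dx
\]
is negligible. Again by \eqref{P1}, every minor of $\nabla u$ of positive order is bounded by $C(|\nabla u|+\Phi)$.

We now pass to the deformed configuration. By the area formula for Sobolev maps \cite{Ha}, there is a subset of $D$ of full measure on which $y$ is injective, with measurable image $E$ and inverse $g:E\to D$, such that
\[
\int_D\psi(x,y(x))\det\nabla y\,dx=\int_E\psi(g(z),z)\,dz
\]
for all Borel $\psi\ge0$. Let $h(z):=g(z)-z$, so that $|h|\le\delta$. We use the notation $\nabla g:=(\nabla y)^{-1}\circ g$ and $\nabla h:=\nabla g-I$. The following is the key lemma.

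\begin{lemma}\label{trunc}
For every $\eta\in(0,1)$ there is $\lambda_\eta$, independent of $\bar y$, $y$ and $\delta$, with the following property. There exist $\lambda\in[6,\lambda_\eta]$ with $\omega(\lambda)\le\eta$, a set $U\subset\R^d$, and a $C\lambda$-Lipschitz map $\tilde h:\R^d\to\R^d$ with $|\tilde h|\le C\delta$, such that $\tilde h=h$ and $\nabla\tilde h=\nabla h$ a.e. in $E\setminus U$, and
\begin{equation}\label{U}
\lambda^{d-1}|U|\le C\eta\,\cD+C\lambda^{d-2}\delta\,\cE .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi(x,z):=z$ and $\mathfrak e:=\Pi_\#(|\nu_y-\nabla\rho(z)|^2|\m|)$. This measure has mass $2\cE$. Let
\[
\mu:=|\nabla h|\,1_E\,dz+\delta\,\mathfrak e,\qquad U:=\{\cM\mu>\lambda\},
\]
where $\cM$ is the Hardy--Littlewood maximal operator.

\emph{Step 1: a one-sided bound.} Fix an index $i$ and set $k_\pm:=(\delta\pm h_i)1_E$. We test $\m$ with $(\delta\pm(x_i-z_i))\phi(z)$, where $\phi\in C^1_c(\R^d;\R^d)$. Since $\cof\nabla y\,e_i=\det\nabla y\,(\nabla g_i)\circ y$, the area formula shows that $k_\pm\in BV(\R^d)$ and
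\begin{equation}\label{Dk}
Dk_\pm=\pm\nabla h_i\,1_E\,dz-\Pi_\#\big((\delta\pm(x_i-z_i))\,\m\big).
\end{equation}
The weight $\delta\pm(x_i-z_i)$ lies in $[0,2\delta]$ on the support of $\m$.

Let $z_1\in E$. Put $e:=\nabla\rho(z_1)$ if $\dist(z_1,\partial D)\le20\delta$. Otherwise let $e$ be any unit vector; in that case $\Pi_\#|\m|$ vanishes on $B(z_1,10\delta)$. In the first case $|\nabla\rho-e|\le1/4$ on this ball. If $\xi$ is a unit vector with $\xi\cdot e\le-1/2$, then at points over the ball $\xi\cdot\nu_y>0$ implies $|\nu_y-\nabla\rho(z)|\ge1/4$. Hence $(\xi\cdot\nu_y)^+\le16|\nu_y-\nabla\rho(z)|^2$. In both cases \eqref{Dk} gives
\begin{equation}\label{onesided}
\xi\cdot Dk_\pm\ge-32\,\mu\qquad\text{in }B(z_1,10\delta),\quad\text{if }|\xi|=1\text{ and }\xi\cdot e\le-1/2 .
\end{equation}
The argument is pointwise, so $\xi$ may depend on $z$.

\emph{Step 2: the Lipschitz bound.} Let $z_1,z_2\in E$ be Lebesgue points of all the functions $k_\pm$, with $0<r:=|z_1-z_2|\le\delta$. Let $\zeta$ be a smooth probability density supported in $B':=B(z_1-8re,r)$, with $\zeta\le Cr^{-d}$. For $z'\in B'$ and $j=1,2$, the segment from $z_j$ to $z'$ lies in $B(z_1,10\delta)$. Its length is at most $10r$ and its direction $\xi$ satisfies $\xi\cdot e\le-1/2$. Set
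\[
m(t):=\int k_\pm(z_j+t(z'-z_j))\,\zeta(z')\,dz',\qquad0<t\le1 .
\]
By \eqref{onesided},
\[
m'(t)=\int t^{-d}\zeta\Big(z_j+\frac{z-z_j}t\Big)\frac{z-z_j}t\cdot dDk_\pm(z)
\ge-Cr\,\frac{\mu(B(z_j,10tr))}{(tr)^d}\ge-Cr\,\cM\mu(z_j).
\]
As $m(0^+)=k_\pm(z_j)$, we obtain $\int k_\pm\zeta\ge\delta\pm h_i(z_j)-Cr\cM\mu(z_j)$. We add the inequality for $k_+$ at $z_1$ to the one for $k_-$ at $z_2$. Since $k_++k_-\le2\delta$,
\[
h_i(z_1)-h_i(z_2)\le C|z_1-z_2|\,\big(\cM\mu(z_1)+\cM\mu(z_2)\big).
\]
The roles of $z_1$ and $z_2$ can be exchanged. For $r>\delta$ we have $|h(z_1)-h(z_2)|\le2r$. Thus $h$ is $C\lambda$-Lipschitz on $E\setminus U$, up to a null set. We extend each component with the same Lipschitz constant and truncate it at $\pm\delta$. This defines $\tilde h$.

Since $\det\nabla y>0$, preimages of null sets under $y$ are null. We may therefore apply the chain rule for approximate differentials to the identity $(\id+\tilde h)\circ y=\id$, valid a.e. on $g(E\setminus U)$. It gives $\nabla\tilde h=\nabla h$ a.e. in $E\setminus U$.

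\emph{Step 3: choice of $\lambda$.} Let $\psi:=|\nabla h|\,1_{E\cap\{|\nabla h|>1\}}$. For $\lambda\ge6$ we have $U\subset\{\cM\psi>\lambda/3\}\cup\{\cM(\delta\mathfrak e)>\lambda/3\}$, and the second set has measure at most $C\delta\cE/\lambda$. Fix $\lambda_0\ge6$ with $\omega(\lambda_0/6)\le\eta$. If $d\ge3$, the maximal inequality in $L^{d-1}$ and \eqref{P2} give
\[
\int_0^\infty\lambda^{d-1}|\{\cM\psi>\lambda/3\}|\,\frac{d\lambda}\lambda\le C\int\psi^{d-1}\,dz\le C\cD .
\]
So $\lambda^{d-1}|\{\cM\psi>\lambda/3\}|\le C\eta\cD$ for some $\lambda\in[\lambda_0,\lambda_0\exp(1/\eta)]$. If $d=2$ we take $\lambda=\lambda_0$. In any dimension $|M(F^{-1})|\det F=|M(F)|$, so \eqref{P3} gives
\begin{equation}\label{tail}
\int_{E\cap\{|\nabla h|>t\}}|M(\nabla g)|\,dz\le\omega(t)\,\cD\qquad(t\ge1).
\end{equation}
The weak $L^1$ inequality then yields $\lambda|\{\cM\psi>\lambda/3\}|\le C\int_{\{\psi>\lambda/6\}}\psi\le C\eta\cD$.
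\end{proof}

In the next two lemmas the coefficients may depend on $\bar y$, provided that their $C^2$ norms are uniformly bounded. We write $du^K\wedge dx^L$ for monomials with multi-indices $K,L$.

\begin{lemma}\label{flux}
Let $b\in C^2(\R^d)$, let $\sigma=du^K\wedge dx^L$ have degree $d-2$, and let $\alpha:=u_i\,b(x)\,d\rho(z)\wedge\sigma$. Then $[d\alpha]$ is negligible.
\end{lemma}

\begin{proof}
Fix $\eta$ and take $\lambda,U,\tilde h$ from Lemma \ref{trunc}. Let $\tilde g:=\id+\tilde h$. Every term of $d\alpha$ contains the factor $d\rho(z)$, hence at most $d-1$ factors $dx_j$. By the area formula,
\[
[d\alpha]=\int_E\Xi(g,z,\nabla g)\,dz ,
\]
where $\Xi(x,z,\cdot)$ is a combination of minors of order at most $d-1$. Its coefficients are bounded for $|x-z|\le1$. Let $\tilde Z:=\int_E\Xi(\tilde g,z,\nabla\tilde g)\,dz$. The two integrands agree a.e. outside $U$. On $E\cap U$ we distinguish between $|\nabla h|\le\lambda$ and $|\nabla h|>\lambda$, and use \eqref{tail}. This gives
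\begin{equation}\label{Z1}
|[d\alpha]-\tilde Z|\le C\lambda^{d-1}|U|+C\eta\cD .
\end{equation}

Suppose for a moment that $\tilde h$ is smooth. The pull-back of $\alpha$ by $z\mapsto(\tilde g(z),z)$ is the flux form of a $C^1$ vector field $Y$ with $|Y|\le C\lambda^{d-2}|\tilde h|$. We have $Y\cdot\nabla\rho=0$, because $d\rho(z)\wedge\alpha=0$. Therefore
\[
\tilde Z=\int_E\dv Y\,dz=\int Y(z)\cdot d\m=\int Y(z)\cdot(\nu_y-\nabla\rho(z))\,d|\m| ,
\]
and by \eqref{exc}
\begin{equation}\label{Z2}
|\tilde Z|\le\eta\,\cE+C\eta^{-1}\lambda^{2d-4}\int|\tilde h(z)|^2\,d|\m| .
\end{equation}
Testing $\m$ with $|\tilde h|^2\nabla\rho$ and using \eqref{exc} again, we get
\begin{equation}\label{Z3}
\int|\tilde h|^2\,d|\m|\le\int_E\dv(|\tilde h|^2\nabla\rho)\,dz+C\delta^2\cE
\le C\int_E|\tilde h|\,(|\tilde h|+|\nabla\tilde h|)\,dz+C\delta^2\cE .
\end{equation}
Both \eqref{Z2} and \eqref{Z3} extend to Lipschitz $\tilde h$ by mollification.

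In the last integral, the part over $U$ is at most $C\delta\lambda|U|$. The part over $E\setminus U$ is at most
\[
\int_D|u|\,\big(|u|\det\nabla y+|\cof\nabla y-(\det\nabla y)I|\big)\,dx\le C\ell(u).
\]
Combining these bounds with \eqref{U}, \eqref{Z1} and $\lambda\le\lambda_\eta$, we find
\[
|[d\alpha]|\le C\eta(\cD+\cE)+C_\eta\big(\delta(\cD+\cE)+\ell(u)\big).
\]
Since $\eta$ is arbitrary and $\ell(u)$ is negligible, the lemma follows.
\end{proof}

For $x$ in the collar let $R_x:=I-2\nabla\rho(x)\otimes\nabla\rho(x)$.

\begin{lemma}\label{null}
Let $N(x,G)$ be linear in $M_{\ge2}(G)$, with coefficients in $C^2(\overline D)$. Then $\int_DN(x,\nabla u)\,dx$ is negligible in each of the following cases:
\begin{itemize}
\item[(a)] the coefficients vanish near $\bar y(\overline\Sigma)$;
\item[(b)] the coefficients are supported in the collar, and $N(x,R_xGR_x)=N(x,G)$.
\end{itemize}
\end{lemma}

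\begin{proof}
The integral equals $[\Theta]$, where $\Theta$ is a sum of monomials $b(x)\,du^K\wedge dx^L$ with $|K|\ge2$. We extend the coefficients to $\R^d$.

(a) Write a monomial as $b\,du_i\wedge\sigma=d(b\,u_i\sigma)-u_i\,db\wedge\sigma$. The last term contributes $O(\ell(u))$, since $\sigma$ contains a factor $du_j$. For the first term, extend $y$ by the identity outside $D$. By the boundary condition, Lemma \ref{stokes} applies in $O=\R^d\setminus\bar y(\overline\Sigma)$. The pull-back vanishes outside $D$, so $[d(b\,u_i\sigma)]=0$.

(b) Fix $x$ and choose orthonormal coordinates with $e_d=\nabla\rho(x)$. Under $G\mapsto R_xGR_x$, the minor corresponding to $du^K\wedge dx^L$ is unchanged if exactly one of $K,L$ contains $d$. Otherwise it changes sign. Hence each monomial of $\Theta$ contains exactly one of $dx_d$ and $du_d$. Contracting $\Theta$ with $\nabla\rho(x)$ in the variable $x$ and in the variable $u$, we obtain forms $\Theta_1,\Theta_2$, with $C^2$ coefficients depending on $x$, such that
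\[
\Theta=d\rho(x)\wedge\Theta_1+(\nabla\rho(x)\cdot du)\wedge\Theta_2 .
\]
The monomials of $\Theta_1$ have at least two factors $du_j$, and those of $\Theta_2$ at least one.

The first summand is a sum of terms
\[
b\,du_i\wedge d\rho(x)\wedge\sigma=d(u_ib\,d\rho(x)\wedge\sigma)-u_i\,db\wedge d\rho(x)\wedge\sigma ,
\]
where $\sigma$ still contains some $du_j$. By \eqref{drho} they contribute $O(\ell(u))$.

For the second summand let $\varphi(x,z):=\rho(z)-\rho(x)$. Then
\[
d\varphi=\nabla\rho(x)\cdot du+(\nabla\rho(z)-\nabla\rho(x))\cdot(dx+du),
\]
and $|\nabla\rho(z)-\nabla\rho(x)|\le C|u|$. So we may replace $\nabla\rho(x)\cdot du$ by $d\varphi$, with an error $O(\ell(u))$. We are left with terms
\[
b\,du_i\wedge d\varphi\wedge\sigma
=d(u_ib\,d\rho(z)\wedge\sigma)-d(u_ib\,d\rho(x)\wedge\sigma)-u_i\,db\wedge d\varphi\wedge\sigma .
\]
On the right, the first term is negligible by Lemma \ref{flux}. The second has zero integral by \eqref{drho}. The third contributes $O(\ell(u))$, by the formula for $d\varphi$.
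\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{garding}]
Let $J(G):=\det(I+G)-1-\tr G$. This function is linear in $M_{\ge2}(G)$ and invariant under conjugation. For $\theta\in C^2(\R^d)$ we have
\[
\theta(y)\det\nabla y-\theta-\dv(\theta u)
=\theta J(\nabla u)+(\theta(y)-\theta-\nabla\theta\cdot u)\det\nabla y+\nabla\theta\cdot u\,(\det\nabla y-1).
\]
Therefore
\begin{equation}\label{vol}
\int_D\theta(y)\det\nabla y-\int_D\theta-\int_{\partial D}\theta\,u\cdot\nabla\rho
=\int_D\theta J(\nabla u)+O\big(\|\theta\|_{C^2}\,\ell(u)\big).
\end{equation}
We use this with $\theta=\Delta\rho$ and with $\theta=1$. Recall that $\int_D\Delta\rho$ is the area of $\partial D$, and that $\Delta\rho$ is its mean curvature. By \eqref{exc}, and since $\Vol(y)=|E|$ is bounded,
\begin{equation}\label{split}
\cR(\bar y,y)=\cD+\gamma\cE+\int_DN(x,\nabla u)\,dx+O(\ell(u))+O\big((|E|-|D|)^2\big).
\end{equation}
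Here $N(x,G)$ is the sum of $(\gamma\Delta\rho(x)+\Psi'(|D|))J(G)$ and of the part of degree at least two of $\bar P(x,I+G)$.

Take a smooth function $\chi:\overline\Omega\to[0,1]$, equal to $1$ near $\overline\Sigma$ and supported in a small neighborhood of $\overline\Sigma$, and transport it to $D$. With $N^\pm(x,G):=\frac12(N(x,G)\pm N(x,R_xGR_x))$ we have
\[
N=(1-\chi)N+\chi N^++\chi N^- .
\]
By \eqref{W4} and continuity, the coefficients of $\chi N^-$ are as small as we wish if the neighborhood and $\delta_0$ are small. We fix $\chi$ so that $|\chi N^-(x,\nabla u)|\le\frac14\Phi(x,\nabla y)$, using \eqref{P1}. The other two summands have negligible integrals by Lemma \ref{null}.

In the same way $X:=\int_DJ(\nabla u)$ is negligible. Moreover $|E|-|D|=X+\int_{\partial D}u\cdot\nabla\rho$. This shows that $|X|\le C$, and then that $(|E|-|D|)^2\le C|X|+C\|u\|^2_{L^2(\partial D)}$. The last term is negligible because $\|u\|^2_{L^2(\partial D)}\le C\|u\|_{L^2}\|u\|_{H^1}$. Choosing first $\eta$ and then $\delta_0$ small, we deduce from \eqref{split} that
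\begin{equation}\label{strong}
\cR(\bar y,y)\ge\tfrac12(\cD+\gamma\cE)-C\|u\|_{L^2}^2 .
\end{equation}
The theorem follows from \eqref{P1}.
\end{proof}

\section{Linearization and stability: proof of Theorems \ref{gamma} and \ref{stable}}\label{S4}

We return to the variables of $\Omega$. Let $V_\infty$ be the space of maps in $C^\infty(\overline\Omega;\R^d)$ that vanish on $\Gamma$, and let $Q(\cdot,\cdot)$ be the symmetric bilinear form of $Q$.

\begin{lemma}\label{dense}
The space $V_\infty$ is dense in $V$, and $Q(v)\ge c\|v\|_V^2-C\|v\|_{L^2}^2$ on $V$. Consequently $Q$ is sequentially weakly lower semicontinuous on $V$, and it is coercive if it is positive on $V\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $v\in V$. Since $\Sigma$ is Lipschitz, functions in $H^s(\partial\Omega)$ supported in $\overline\Sigma$ are limits in $H^s$ of functions in $C^\infty_c(\Sigma)$, see \cite[Theorem 3.29]{McL}. We approximate $v_\nu$ in $H^1$ and $v_\tau$ in $H^{1/2}$ in this way, and project the latter approximation onto the tangent space. We then extend harmonically to $\Omega$. This approximates the harmonic extension of the trace of $v$. The rest of $v$ lies in $H^1_0(\Omega;\R^d)$, so density follows.

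Theorem \ref{garding} with $\bar y=y_0$, $y=y_0+tv$ and $t\to0$ gives $Q(v)\ge c\|v\|^2_{H^1}-C\|v\|^2_{L^2}$ on $V_\infty$. We also have $Q(v)\ge\gamma\|\nabla_Sv_\nu\|^2_{L^2}-C\|v\|^2_{H^1}$. A convex combination of these two bounds is the stated inequality. Thus $Q+C\|\cdot\|_{L^2}^2$ is the square of an equivalent norm on $V$. The last claims follow because $V$ embeds compactly in $L^2$.
\end{proof}

The lower bound comes from applying Theorem \ref{garding} at a base point that moves with $\eps$.

\begin{lemma}[$\Gamma$-liminf]\label{liminf}
Let $\eps_j\to0$, and let $\bar y_j\in\cY$ converge to $y_0$ in $C^5$. Let $y_j=\bar y_j+\eps_jv_j\in\cY$, with $\|\eps_jv_j\|_{L^\infty}\le\delta_0/2$ and $v_j\to v$ in $L^2$. Suppose that $\eps_j^{-2}\cR(\bar y_j,y_j)\to L<+\infty$. Then $v\in V$ and
\[
L\ge\tfrac12Q(v)+c\limsup_{j\to\infty}\|v_j-v\|^2_{H^1}.
\]
\end{lemma}

\begin{proof}
We give an index $j$ to the objects of Section \ref{S3} associated with $(\bar y_j,y_j)$. By \eqref{strong}, $\cD_j+\cE_j\le C\eps_j^2$. In particular $v_j\rightharpoonup v$ in $H^1$ and $v=0$ on $\Gamma$.

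We first show that $v_\nu\in H^1(S)$. Let $Y$ be a smooth tangent field on $S$, extended smoothly with support close to $S$. Put $Y_j:=Y-(Y\cdot\nabla\rho_j)\nabla\rho_j$. Then $Y_j\cdot\nabla\rho_j=0$. Hence $\int_{D_j}\dv Y_j=0$, and on $\partial D_j$ the function $\dv Y_j$ is the surface divergence of $Y_j$. The right hand side of \eqref{vol} is now $O(\eps_j^2\|\theta\|_{C^2})$. Taking $\theta=\dv Y_j$ we get
\[
\frac1{\eps_j}\int Y_j(z)\cdot d\m_j\to\int_Sv_\nu\dv_SY .
\]
Taking $\theta=\dv(|Y_j|^2\nabla\rho_j)$ and using \eqref{exc}, we get $\int|Y_j|^2\,d|\m_j|\to\int_S|Y|^2$. On the other hand,
\[
\Big|\int Y_j\cdot d\m_j\Big|=\Big|\int Y_j\cdot(\nu_{y_j}-\nabla\rho_j)\,d|\m_j|\Big|
\le(2\cE_j)^{1/2}\Big(\int|Y_j|^2\,d|\m_j|\Big)^{1/2}.
\]
Thus $|\int_Sv_\nu\dv_SY|\le C\|Y\|_{L^2(S)}$, and $v\in V$.

Now let $\phi\in V_\infty$ and $\hat y_j:=\bar y_j+\eps_j\phi$. By the definition of $\cR$,
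\[
\cR(\bar y_j,y_j)=\cR(\bar y_j,\hat y_j)+\big(D\G(\hat y_j)-D\G(\bar y_j)\big)[y_j-\hat y_j]+\cR(\hat y_j,y_j).
\]
The map $\bar y\mapsto D\G(\bar y)$ is of class $C^1$ from a $C^2$ neighborhood of $y_0$ into $(H^1)^*$. Its derivative at $y_0$ in the direction $\phi$ extends $Q(\phi,\cdot)$. After division by $\eps_j^2$, the first two terms therefore converge to $\frac12Q(\phi)$ and $Q(\phi,v-\phi)$. Theorem \ref{garding} applies to the third term for large $j$. Hence
\[
L\ge\tfrac12Q(\phi)+Q(\phi,v-\phi)+c\limsup_j\|v_j-\phi\|^2_{H^1}-C\|v-\phi\|^2_{L^2}.
\]
We conclude by letting $\phi\to v$ in $V$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{gamma}]
As $y_0$ is an equilibrium, $\G(y)-\G(y_0)=\cR(y_0,y)$ on $\cY$. The bound in $H^1$ follows from Theorem \ref{garding}. The liminf inequality then follows from Lemma \ref{liminf} with $\bar y_j=y_0$ and from the weak continuity of $\cL$. If $\phi\in V_\infty$, then $y_0+\eps\phi\in\cY$ for small $\eps$, and $\G_\eps(\phi)\to\G_*(\phi)$ by Taylor's formula. Lemma \ref{dense} and a diagonal argument give a recovery sequence for every $v\in V$.
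\end{proof}

For Theorem \ref{stable}(iii) we need regularity for the linearized problem.

\begin{lemma}\label{reg}
Let $Q$ be coercive on $V$, let $\Sigma$ be a union of components of $\partial\Omega$, and let $m\ge1$ be an integer. Let $f\in H^m(\Omega;\R^d)$. On $y_0(\Sigma)$ let $g_\tau\in H^{m+1/2}$ be a tangent field and let $g_\nu\in H^{m-1/2}$. Then the solution $v\in V$ of
\[
Q(v,\phi)=\int_\Omega f\cdot\phi+\int_{y_0(\Sigma)}(g_\tau\cdot\phi_\tau+g_\nu\phi_\nu)\qquad\text{for all }\phi\in V
\]
belongs to $H^{m+2}(\Omega;\R^d)$.
\end{lemma}

\begin{proof}
By \eqref{W3} the interior system is strongly elliptic, so regularity in the interior and near $\Gamma$ is classical. The term with $\Psi''$ only adds a constant to $g_\nu$. Near $\Sigma$ we flatten the boundary and express $v$ in a smooth frame whose last vector is $\nu$ on the boundary. In these variables the localized space $V$ is invariant under tangential translations, and $Q$ has smooth coefficients. The right hand side has $m$ tangential derivatives in $V^*$. The method of difference quotients then shows that $v$ has $m$ tangential derivatives in $V$. The remaining derivatives are recovered from the interior system, so $v\in H^{m+1}$.

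The normal boundary condition expresses $-\gamma\Delta_Sv_\nu-g_\nu$ through the traces of $v$ and $\nabla v$. Hence $\Delta_Sv_\nu\in H^{m-1/2}$ and $v_\nu\in H^{m+3/2}$. Subtract from $v$ an extension of $v_\nu\nu$ in $H^{m+2}$. The difference solves the same problem on the subspace $\{\phi\in V:\phi_\nu=0\}$, with new data $f\in H^m$ and $g_\tau\in H^{m+1/2}$. These data have $m+1$ tangential derivatives in the dual of the subspace. The same argument now gives $v\in H^{m+2}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{stable}]
By Lemma \ref{dense}, $Q$ is coercive, so $v_*$ exists and is unique. We claim that there are $c,\delta_1>0$ such that, for $\bar y,y\in\cY$,
\begin{equation}\label{unif}
\cR(\bar y,y)\ge c\|y-\bar y\|^2_{H^1}\qquad\text{if }\|\bar y-y_0\|_{C^5}\le\delta_1\text{ and }\|y-\bar y\|_{L^\infty}\le\delta_1 .
\end{equation}
Otherwise there are $\bar y_j\to y_0$ in $C^5$ and $y_j$ with $\|y_j-\bar y_j\|_{L^\infty}\to0$ and $\cR(\bar y_j,y_j)<\eps_j^2/j$, where $\eps_j:=\|y_j-\bar y_j\|_{H^1}>0$. Let $v_j:=(y_j-\bar y_j)/\eps_j$. Theorem \ref{garding} gives $\|v_j\|_{L^2}\ge c$ for large $j$, and in particular $\eps_j\to0$. Along a subsequence $v_j\to v\ne0$ in $L^2$. Lemma \ref{liminf} gives $v\in V$ and $Q(v)\le0$, a contradiction. We take $\delta\le\delta_1/2$. Then (i) is \eqref{unif} with $\bar y=y_0$.

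By (i), $\G_\eps(v)\ge c\|v\|_{H^1}^2-\cL(v)$, so the functionals $\G_\eps$ are equicoercive in $L^2$. By Theorem \ref{gamma} the infima converge, and almost minimizers converge to $v_*$ weakly in $H^1$. Lemma \ref{liminf} applies to them with $L=\frac12Q(v_*)$, and gives strong convergence. This proves (ii).

For (iii) let $T(y):=D_FW(x,\nabla y)\n+(\gamma\sH_y+\Psi'(\Vol(y)))\cof\nabla y\,\n$ on $\Sigma$. The Euler--Lagrange equations of $\G-\eps\cL$ read $\mathcal F(y)=(\eps f,0,0)$, where
\[
\mathcal F(y):=\big(-\dv D_FW(x,\nabla y)-f_0,\ \ (\nabla_\tau y)^TT(y),\ \ T(y)\cdot\cof\nabla y\,\n\big)
\]
and $\nabla_\tau$ is the tangential gradient on $\Sigma$. The second component does not contain $\sH_y$, since $(\nabla_\tau y)^T\cof\nabla y\,\n=0$. Fix $m>k+d$. Then $\mathcal F$ is smooth near $y_0$ as a map
\[
\{y\in H^{m+2}:y=y_0\text{ on }\Gamma\}\to H^m(\Omega;\R^d)\times H^{m+1/2}(\Sigma;T\Sigma)\times H^{m-1/2}(\Sigma).
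\]
We have $\mathcal F(y_0)=0$ and $T(y_0)=0$. Hence, up to smooth invertible factors in the boundary data, the linear problem for $D\mathcal F(y_0)$ is the strong form of the problem in Lemma \ref{reg}. So $D\mathcal F(y_0)$ is an isomorphism. The implicit function theorem gives solutions $y_\eps=y_0+\eps v_*+O(\eps^2)$ in $H^{m+2}\subset C^k$. For small $\eps$ they belong to $\cY$. If $y\in\cY$ and $\|y-y_0\|_{L^\infty}\le\delta$, then by \eqref{unif}
\[
(\G-\eps\cL)(y)-(\G-\eps\cL)(y_\eps)=\cR(y_\eps,y)\ge c\|y-y_\eps\|_{H^1}^2 .
\]
Thus $(y_\eps-y_0)/\eps$ is the unique minimizer of $\G_\eps$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{iso}]
(a) The density depends on $F$ only through its singular values. It is therefore invariant under $F\mapsto O_1FO_2$, where $O_1,O_2\in O(d)$ and $\det O_1=\det O_2$. This compact group acts linearly on $M(F)$ and preserves the determinant variable. By averaging we may assume that $w$ is invariant as well. By convexity, \eqref{W3} holds with
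\[
P(x,F):=a(2F_0:F-|F_0|^2)+w(x,M(F_0))+D_Mw(x,M(F_0))\cdot(M(F)-M(F_0)).
\]
On $\overline\Sigma$ the condition $T(y_0)=0$ says that $\nu$ is an eigenvector of the Cauchy stress. This stress is diagonal in every orthonormal eigenbasis of $F_0F_0^T$. Its eigenvalues $t_i$ and the principal stretches $\lambda_i$ satisfy the Baker--Ericksen inequalities $(t_i-t_j)(\lambda_i-\lambda_j)\ge0$, which hold for all isotropic rank-one convex energies \cite{Si1}. The term $a|F|^2$ makes them strict when $\lambda_i\ne\lambda_j$. Hence $\nu$ is an eigenvector of $F_0F_0^T$.

It follows that $R':=F_0^{-1}RF_0$ is orthogonal, with $\det R'=-1$ and $RF_0R'=F_0$. The invariance of $w$ gives $P(x,RFR')=P(x,F)$. Since $R(I+G)F_0R'=(I+RGR)F_0$, we obtain \eqref{W4}.

(b) Write $j=\det F$. For $K\ge1$ let
\[
W^K(x,F):=a|F|^2+b\frac{|\cof F|^2}j+(b|\cof F_0|^2-\pi)(j-1)+(j-1)^2+K(j-1-\log j).
\]
This density has the form in (a) and satisfies \eqref{W2}. It satisfies \eqref{W1} because $|\cof F|^2/j+j^2\ge|\cof F|^{4/3}$. Moreover $W^K-W$ is the product of $j-1$ and a smooth function that vanishes at $F=F_0(x)$. So $y_0$ is an equilibrium for $W^K$, and the corresponding form $Q^K$ equals $Q$ when $\cof F_0:\nabla v=0$. We also have $Q^K(v)=Q^1(v)+(K-1)\int_\Omega(\cof F_0:\nabla v)^2$.

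We claim that $Q^K>0$ on $V\setminus\{0\}$ for some $K$. Otherwise there are $v_K$ with $\|v_K\|_{L^2}=1$ and $Q^K(v_K)\le0$. By Lemma \ref{dense} for $Q^1$, they are bounded in $V$. A weak limit point $v$ as $K\to\infty$ satisfies $v\ne0$, $\cof F_0:\nabla v=0$ and $Q(v)=Q^1(v)\le0$, a contradiction. We conclude by Theorem \ref{stable}(i) for $W^K$, which equals $W$ when $\det F=1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{drop}]
We first check \eqref{W3} by adding a null Lagrangian, in the spirit of \cite{CDKM}. Let $F=O(I+A)$ be the polar decomposition of a matrix with $\det F>0$, so that $|A|=\dist(F,SO(3))$. If $|A|\le1$, then
\[
J(F-I)\ge\tfrac12|O-I|^2-C|O-I||A|-C|A|^2\ge\tfrac18|F-I|^2-C|A|^2 .
\]
If $|A|\ge1$, then $|J(F-I)|+|F-I|^2\le CW(F)$. So $C_0W(F)+J(F-I)\ge\frac18|F-I|^2$ for some $C_0$. Hence \eqref{W3} and \eqref{W4} hold with $P(F)=-J(F-I)/C_0$.

Let $y\in\cY$ have finite energy, and define $E$ and $\m$ as in Section \ref{S3}. Then $D1_E=-\Pi_\#\m$. Lemma \ref{stokes}, applied to the extension of $y$ by the identity outside $\Omega_0$, shows that the part of $\m$ over $\Gamma$ is the same as for the identity. Hence $\vartheta:=1_{\Omega_0}-1_E$ satisfies $|D\vartheta|(\R^3)\le\cS(y)-|\partial\Omega_0|$. Write $\int\vartheta=|\Omega_0|-\Vol(y)=\tau^3|B_a|$ with $\tau\in\R$. As $\vartheta$ is integer valued, the sharp Sobolev inequality in $BV$ gives $|D\vartheta|(\R^3)\ge4\pi a^2\tau^2$. Using $K\ge2\gamma/a$ we get
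\[
\begin{aligned}
\G(y)-\G(\id)-\int_\Omega W(\nabla y)&\ge\tfrac43\pi a^2\gamma\,\big(3\tau^2-2\tau^3-1+(\tau^3-1)^2\big)\\
&=\tfrac43\pi a^2\gamma\,\tau^2(\tau-1)^2(\tau^2+2\tau+3)\ge0 .
\end{aligned}
\]
Thus $\id$ is an equilibrium and $Q(v)\ge\int_\Omega D^2W(I)[\nabla v,\nabla v]$. By Korn's inequality, Theorem \ref{stable} applies.

Finally, let $y_\eps\in\cY$ satisfy $\G(y_\eps)-\G(\id)\le\eps\cL(y_\eps-\id)+\eps^2$. The last inequality shows that $(y_\eps)$ is bounded in $W^{1,r}$ and that $\int_\Omega W(\nabla y_\eps)\to0$. By \cite{FJM}, the $L^2$ distance of $\nabla y_\eps$ from some constant rotation is at most $C\|\dist(\nabla y_\eps,SO(3))\|_{L^2}$. With the boundary condition this gives $y_\eps\to\id$ in $H^1$, and then uniformly, as $r>3$. So for small $\eps$ all such deformations satisfy the constraint.
\end{proof}

\section{Needle-shaped creases: proof of Theorem \ref{needle}}\label{S5}

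Let $n:=d-1\ge2$, and write $x=(x',x_d)$.

\begin{lemma}\label{map}
There is a Lipschitz map $X$ on $\{x_d\le0\}$, equal to the identity outside $\{|x'|\le2,\ x_d\ge-1\}$, with the following properties.
\begin{itemize}
\item[(a)] $X$ is injective on $\{x_d<0\}$ and $\det\nabla X>0$ a.e.
\item[(b)] On the plane $\{x_d=0\}$, it maps the disc $\{|x'|\le1\}$ into a segment. It maps $\{1<|x'|<2\}$ bijectively onto the subset $\{0<|x'|<2\}$ of the same plane.
\item[(c)] The functions $\log\det\nabla X$ and $|(\nabla X)^{-1}|^q\det\nabla X$, $1\le q<n$, are integrable on bounded sets.
\item[(d)] $e(X):=\int\big(\frac12(|\nabla X_d|^2-1)-\log\det\nabla X\big)\,dx<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s,\theta\in(0,1/2)$. We first press a conical dimple into the half-space by
\[
X^1(x):=\big(x',\ x_d-s(1-|x'|)^+(1+x_d)^+\big).
\]
This map is bi-Lipschitz. The dimple is $\{-s\le z_d\le0,\ |z'|\le R\}$, where $R=R(z_d):=1+z_d/s$.

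We then close the dimple horizontally. For $-s<z_d\le0$ and $R\le r:=|z'|\le2$ let $X^2(z):=(\varrho(r,R)z'/r,\ z_d)$. At the other points outside the dimple let $X^2(z):=z$. Here
\[
\varrho(r,R):=\big(j_R(r^n-R^n)\big)^{1/n}\quad\text{for }r\ge(1+\theta)R,\qquad j_R:=\frac{2^n}{2^n-R^n}.
\]
In the layer $R\le r\le(1+\theta)R$ we let $\varrho$ be the affine function of $r$ that vanishes at $r=R$ and makes $\varrho$ continuous. Then $j_R^{-1/n}\varrho$ is Lipschitz and positively one-homogeneous in $(r,R)$. Also $\varrho(2,R)=2$ and $\varrho(r,0)=r$. Moreover $\partial_r\varrho$ lies between positive constants depending on $\theta$. So $X:=X^2\circ X^1$ is Lipschitz and satisfies (a) and (b).

The Jacobian of $X^2$ is $j=\partial_r\varrho\,(\varrho/r)^{n-1}$. It equals $j_R$ for $(1+\theta)R<r<2$. In the layer it is comparable to $(\tau/\theta)^{n-1}$, where $\tau:=(r-R)/R$, with constants depending only on $n$. Furthermore $(\nabla X^2)^{-1}$ is bounded outside the layer, and is bounded by $C_{s,\theta}/\tau$ in it. Since $\tau^{n-1-q}$ is integrable near $0$ for $q<n$, we get (c).

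We have $\log j_R\ge2^{-n}R^n$. Hence, on the slice at height $z_d\in(-s,0)$,
\[
\int_{\{R<|z'|<2\}}\log j\,dz'\ge cR^n-C\theta R^n ,
\]
where $c$ and $C$ depend only on $n$. We fix $\theta$ so that this is positive. Then $\int\log j\,dz=c_0s$ and $\int|\log j|\,dz=C_0s$, with $c_0,C_0>0$ independent of $s$.

Now $X_d=X^1_d$. Its horizontal gradient is $O(s)$, and $a:=\partial_dX_d=\det\nabla X^1=1+O(s)$. As $\frac12(a^2-1)-\log a=O(s^2)$, we find
\[
e(X)=O(s^2)-\int(\log j)\circ X^1\,dx=-c_0s+O(s^2).
\]
This is negative for small $s$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{needle}]
Let $\Omega$ be a smooth bounded domain that coincides with $\{x_d<0\}$ inside the cylinder $\{|x'|<4,\ |x_d|<4\}$. Let $\Sigma:=\{|x'|<3,\ x_d=0\}$ and $y_0(x):=F_0x$, with $F_0:=\mathrm{diag}(\lambda,\dots,\lambda,t)$. As $\Sigma$ is flat, $y_0$ is an equilibrium if and only if $\partial_tW_\kappa(F_0)=0$. For $\kappa=0$ this equation is
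\[
t-t^{-1}+\Lambda\lambda^n(\lambda^nt-1)=0 .
\]
It has a unique positive solution, which is a simple root and tends to $1$ as $\lambda\to0$. For fixed $\lambda$, the root persists for small $\kappa$ and depends continuously on it.

Let $X$ be as in Lemma \ref{map}, and set
\[
I_{\lambda,\kappa}:=\int_\Omega\big(W_\kappa(F_0\nabla X)-W_\kappa(F_0)\big)\,dx .
\]
As $\lambda\to0$ we have $I_{\lambda,0}\to e(X)<0$. Fix $\lambda$ with $I_{\lambda,0}<0$. By Lemma \ref{map}(c) there is $\kappa_0>0$ such that $I_{\lambda,\kappa}<0$ for $\kappa\le\kappa_0$.

The maps $y_\ell(x):=\ell F_0X(x/\ell)$, extended by $y_0$ to the rest of $\Omega$, belong to $\cY$. A segment has zero $n$-dimensional measure, so Lemma \ref{map}(b) gives $\cS(y_\ell)=\cS(y_0)$. Hence $\G(y_\ell)-\G(y_0)=\ell^dI_{\lambda,\kappa}$, which is (ii). For (iii), choose $\ell^{d+1}=\eps^2$ and $v_\eps:=(y_\ell-y_0)/\eps$. Then $\|v_\eps\|^2_{L^2}\le C\ell\to0$ and $\G_\eps(v_\eps)=I_{\lambda,\kappa}/\ell\to-\infty$.

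It remains to prove (i). Conditions \eqref{W3} and \eqref{W4} hold by Corollary \ref{iso}(a), with $P$ independent of $x$. Therefore
\[
Q(v)\ge\int_{y_0(\Omega)}\big(c|\nabla v|^2+N_2(\nabla v)\big)+\gamma\int_S|\nabla_Sv_\nu|^2 ,
\]
where $N_2$ is a constant, reflection invariant combination of minors of order two. Let $v^1$ be the harmonic extension of the trace of $v_de_d$. This trace vanishes outside $y_0(\Sigma)$, so $\|v^1\|_{H^1}\le C\|\nabla_Sv_\nu\|_{L^2}$.

The field $v^0:=v-v^1$ vanishes on $y_0(\Gamma)$, and $v^0_d=0$ on $y_0(\Sigma)$. As seen in Lemma \ref{null}, each monomial of $N_2(\nabla v^0)\,dx$ contains $dv^0_d$ or $dx_d$. Thus $\int N_2(\nabla v^0)=0$ by Stokes' theorem and density. It follows that
\[
Q(v)\ge\frac c2\|\nabla v\|^2_{L^2}+(\gamma-C)\|\nabla_Sv_\nu\|^2_{L^2},
\]
with $c$ and $C$ independent of $\gamma$. This proves (i).
\end{proof}

\begin{remark}\label{barrier}
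Let $q=d-1$ in \eqref{Wk}, and replace $\varrho$ by $(1-\beta)\varrho+\beta r$ with $\beta\in(0,1)$. The dimple is no longer closed, and $X$ is bi-Lipschitz. By dominated convergence we still have $I_{\lambda,0}<0$ for small $\beta$. Then $I_{\lambda,\kappa}<0$ for small $\kappa>0$. So quasiconvexity at the boundary fails at $y_0$, and $y_0$ is not a strong local minimizer for $\gamma=0$. However, \eqref{W1}--\eqref{W4} hold, and the proof of (i) is unchanged. By Theorem \ref{stable}, the same $y_0$ is a strict strong local minimizer for every large $\gamma$.
\end{remark}

\end{document}
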